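\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Gradings and contact classes in sutured ECH]{Sutured ECH and sutured Floer homology agree with their gradings and contact classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sutured embedded contact homology is isomorphic to sutured Heegaard Floer homology in each relative Spin$^c$-structure, as relatively graded vector spaces over $\Z/2\Z$, by an isomorphism which matches the contact classes. This is the conjecture of Colin, Ghiggini, Honda and Hutchings, in the strengthened form stated by the first three authors.
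\end{abstract}

\maketitle

\section{Introduction}

A sutured contact $3$-manifold $(M,\Gamma,\xi)$ has a sutured Floer homology $SFH$, defined by Juh\'asz \cite{Ju1} from a Heegaard diagram, and a sutured embedded contact homology $ECH$, defined by Colin, Ghiggini, Honda and Hutchings \cite{CGHH} from closed Reeb orbits. Each group splits into summands indexed by an affine copy of $H_1(M)$, and each summand has a relative grading. Each group also contains a contact class: the class $EH(\xi)$ of Honda, Kazez and Mati\'c \cite{HKM} in the first case, and the class $c(\xi)$ of the empty orbit set in the second. The following is Conjecture~1.1 of \cite{CGH}, which strengthens Conjecture~1.5 of \cite{CGHH}. Coefficients are always in $\F=\Z/2\Z$.

\begin{conjecture}\label{conj}
For every sutured contact $3$-manifold $(M,\Gamma,\xi)$ and every $A\in H_1(M;\Z)$ there is an isomorphism of relatively graded vector spaces
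$$ECH(M,\Gamma,\xi,A)\simeq SFH(-M,-\Gamma,\s_\xi+\PD(A)),$$
which for $A=0$ takes $c(\xi)$ to $EH(\xi)$.
\end{conjecture}

Colin, Ghiggini and Honda \cite[Theorems 1.3 and 5.1]{CGH} proved that the two sides are isomorphic as ungraded spaces after summing over $A$. More precisely, it is enough to sum over a coset of a subgroup $K_\psi\subset H_1(M)$ determined by a diffeomorphism $\psi\colon R_+\to R_-$. For knot complements $K_\psi$ vanishes. Their theorems leave open the splitting in general, the gradings, and the contact classes. Baldwin and Sivek \cite{BS2} identified $EH(\xi)$ with their contact class in sutured monopole homology, and Chen \cite{Ch} showed that $c(\xi)$ is natural under contact $2$-handle attachment. We settle the three remaining points.

\begin{thm}\label{main}
Conjecture \ref{conj} is true.
\end{thm}

\begin{cor}\label{cor:inv}
As a relatively graded space, $ECH(M,\Gamma,\xi,A)$ depends only on $(M,\Gamma)$ and on $\s_\xi+\PD(A)$. The contact classes of $\xi$ in sutured ECH, sutured Floer homology and sutured monopole homology are all zero or all nonzero.
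\end{cor}

\begin{cor}\label{cor:links}
The sutured ECH of the complement of a link in $S^3$, with two meridian sutures on each boundary torus, is the hat version of link Floer homology of its mirror, with its relative Alexander and Maslov gradings.
\end{cor}

\begin{cor}\label{cor:dyn}
Let $(M,\Gamma)$ be balanced, taut, reduced and horizontally prime, with $H_2(M)=0$. The closed orbits of any nondegenerate adapted contact form span $H_1(M;\R)$. In particular there are at least $b_1(M)$ simple ones.
\end{cor}

\begin{rmk}
We do not claim that the isomorphism is canonical, and we do not treat integer coefficients.
\end{rmk}

As in \cite{CGH}, we embed $M$ in a closed manifold $Y$ of the kind introduced by Kronheimer and Mrowka \cite{KM}, and apply the isomorphism between ECH and Heegaard Floer homology of $Y$. There are three further steps.

First, a congruence condition on the gluing map ensures that $Y$ loses no information about Spin$^c$-structures or gradings.

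Second, we compute the full ECH of $Y$ in the extremal Spin$^c$-structures, where \cite{CGH} computes the hat version. This makes cobordism maps available. It also avoids cancelling a two-dimensional tensor factor, which cannot be done for a cyclic grading. We use the overtwisted tube of \cite{CGH}, but let it wind twice around $Y$. A filtration then replaces the buffer zone and the index estimates of that paper.

Third, following Baldwin and Sivek \cite{BS1,BS2}, we describe the contact classes as images of a generator under a $2$-handle cobordism. We put two Weinstein structures on this cobordism, and Seiberg--Witten theory shows that they induce the same map.

On the Heegaard Floer side we need a refinement of a theorem of Lekili \cite{Le}. We prove it with his Heegaard diagram and the method of large genus and winding from \cite{BS2}.

\section{Sutured manifolds and their Floer homologies}

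\subsection{Sutured invariants}

We use the definitions of \cite[Section 2]{CGH}. A Spin$^c$-structure on $M$ or $-M$ is regarded as a homology class of nowhere vanishing vector fields, standard along the boundary. The class of the Reeb field is $\s_\xi$, and $H_1(M)$ acts using the orientation of $M$. Floer groups are labeled so that contact classes lie in $\s_\xi$; the other labelings in use differ by conjugation. Both groups in Conjecture~\ref{conj} are relatively $\Z/d(A)$-graded, where $d(A)\ge0$ generates the set of values of $c_1(\xi)+2\PD(A)$ on $H_2(M)$. We need two facts.

\begin{itemize}
\item[(S1)] Attaching a contact product $1$-handle along $\Gamma$ does not change the ECH chain complex \cite[Section 9]{CGHH}. It does not change the sutured Floer complex or $EH$ either, since it only adds a band to the boundary of the Heegaard surface. Splittings and gradings are preserved.
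\item[(S2)] The pair $(ECH(M,\Gamma,\xi),c(\xi))$ does not depend on the adapted form \cite[Theorem 1.2]{KS}, \cite[Theorem 10.2.2]{CGH0}. In particular, for a tight product $S\times[-1,1]$ it is $(\F,1)$.
\end{itemize}

\subsection{Closed manifolds and cobordisms}

Write $HM(Y)$ for the monopole Floer cohomology $\widehat{HM}{}^{-*}(Y)$. Write $\A$ for the action, and $ECC^L$ for the complex generated by orbit sets of action less than $L$.

\begin{thm}\label{closed}
Let $(Y,\xi)$ be a closed contact $3$-manifold and $\s=\s_\xi+\PD(A)$.
\begin{enumerate}
\item[(a)] There is a canonical isomorphism $ECH(Y,\xi,A)\simeq HM(Y,\s)$ \cite{Ta}. It preserves the gradings by homotopy classes of plane fields \cite{CG}.
\item[(b)] There is a graded isomorphism $ECH(Y,\xi,A)\simeq HF^+(-Y,\s)$ taking $[\emptyset]$ to the contact class $c^+(\xi)$ \cite{CGH1,Ra}; see also \cite[Theorem 1.1]{BS2}.
\end{enumerate}
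\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{HT}}]\label{HT}
An exact symplectic cobordism $W$ with convex end $(Y_+,\lambda_+)$ and concave end $(Y_-,\lambda_-)$ induces maps $ECH^L(Y_+)\to ECH^L(Y_-)$. Their limit is the map $\Phi_W\colon HM(Y_+)\to HM(Y_-)$, which depends only on the smooth cobordism. For any admissible $J$ which is generic on the ends, they are induced by chain maps with the following property. A matrix coefficient is $0$ if there is no broken $J$-holomorphic curve between the two orbit sets, and it is $1$ if the only such curve is a union of covers of product cylinders. In particular $\Phi_W[\emptyset]=[\emptyset]$.
\end{thm}

\begin{thm}\label{HFfacts}
The Heegaard Floer contact classes have the following properties.
\begin{enumerate}
\item[(a)] Let $(Y_0,\xi_0)$ be obtained from a closed $(Y,\xi)$ by Legendrian surgery on a link, with trace $W$. Then $F^+_{W,\ft}(c^+(\xi_0))\in HF^+(-Y)$ equals $c^+(\xi)$ for one Spin$^c$-structure $\ft$, and is zero for all others \cite[Lemma 2.11]{Gh}.
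\item[(b)] If $(M_0,\xi_0)$ is obtained from a sutured $(M,\xi)$ by Legendrian surgery, the link surgery map takes $EH(\xi_0)$ to $EH(\xi)$ \cite{HKM,Ju3}.
\item[(c)] If $(M,\xi)$ embeds in a closed $(Y,\xi')$ and $EH(\xi)=0$, then $c^+(\xi')=0$ \cite[Theorem 4.5]{HKM}.
\item[(d)] If $(Y,\xi)$ has a weak filling with symplectic form $\omega$, then its contact class in $HF^+$ with coefficients twisted by $[\omega]$ is nonzero \cite[Theorem 4.2]{OS3}.
\end{enumerate}
\end{thm}

The next lemma lets us ignore compatibility between different action levels.

\begin{lemma}\label{limit}
Let $P_1\to P_2\to\cdots$ and $P'_1\to P'_2\to\cdots$ be sequences of finite-dimensional graded $\F$-vector spaces, and let $p\in P_1$, $p'\in P_1'$. Suppose that for every $r$ the first $r$ terms form isomorphic graded diagrams, with $p$ corresponding to $p'$. Then the direct limits are isomorphic in the same sense.
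\end{lemma}

\begin{proof}
The isomorphisms between the truncations form an inverse system of nonempty finite sets, so its limit is nonempty.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a surgery on a product}

\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{main} when $\Gamma$ is connected and Legendrian surgery on some link $\Lambda\subset\inte M$ gives a tight product $M_0=S\times[-1,1]$.
\end{lemma}

\begin{proof}
By (S1) we are free to attach contact $1$-handles, so assume that $M$ is connected. A partial open book \cite{HKM} presents $M$ as a tight product with contact $2$-handles attached. Attach a contact $1$-handle to the ends of the cocore of each $2$-handle. By \cite[Section 4.2.3]{BS1}, the result is obtained from the product by contact $(+1)$-surgery on a link. Let $\Lambda$ be the dual link, and attach further $1$-handles to connect the suture.
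\end{proof}

From now on $M$ is of this form. We identify $R_\pm$ with $S$ using $M_0$.

\subsection{The closure}\label{closure}

Let $Q$ be a positive even integer and put
$$b=Q+1,\qquad c=Q+3,\qquad n=2bc.$$
Consider the cover of $S^2$ with group $\Z/n=\Z/2\times\Z/b\times\Z/c$, branched over three points with monodromies $(0,1,1)$, $(1,0,-1)$ and $(1,-1,0)$. A generator $\rho$ of the deck group has exactly three nonfree orbits, of cardinalities $2$, $b$ and $c$.

Let $g'$ be a positive multiple of $Q$ which is at least twice the genus of $S$. Form the equivariant connected sum of the cover with $n$ surfaces of genus $g'$. Call the result $\Sigma$, and its genus $g$. Then
\begin{equation}\label{chi}
\chi(\Sigma)=2+b+c-n-2ng'=-2Q^2-6Q-2ng'\equiv0 \pmod Q.
\end{equation}
Let $S'\subset\Sigma$ be one of the $n$ summands, a surface with connected boundary, and embed $S$ in $S'$. Let $\psi$ be a diffeomorphism supported in $\inte S'$.

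Let $Y_0$ be the mapping torus of $\rho\psi$. It contains $M_0=S\times[-1,1]$, and replacing $M_0$ by $M$ gives the \emph{closure} $Y$. Let $W$ be the trace of the surgery on $\Lambda\subset Y$. We identify $\Sigma$ with a fiber disjoint from $M$.

A relative Spin$^c$-structure $\s$ on $M$ extends to a Spin$^c$-structure $\bar\s$ on $Y$, by a vector field which is positively transverse to the fibers outside $M$. We call such a field \emph{vertical}. We write $HM(Y|\Sigma)$ and $HF^+(-Y|\Sigma)$ for the sums over the Spin$^c$-structures whose first Chern class takes the same value on $\Sigma$ as that of $\bar\s$, namely $\chi(\Sigma)$ for the orientation of $Y$.

Index the summands of $ECH(M,\Gamma,\xi)$ by $\s=\s_\xi+\PD(A)$. A map from a Floer group of $M$ to one of $Y$ is \emph{compatible} if it takes the summand $\s$ to the summand $\bar\s$, and preserves relative gradings modulo the indeterminacy of the latter. The next two theorems are proved in Sections \ref{sec:ECH} and \ref{sec:HF}.

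\begin{thm}\label{thmECH}
For every closure, $HM(Y_0|\Sigma)\simeq\F$, and there is a compatible isomorphism $ECH(M,\Gamma,\xi)\to HM(Y|\Sigma)$ taking $c(\xi)$ to $\Phi_W(1)$.
\end{thm}

Let $F_\Lambda\colon SFH(-M_0,-\Gamma)=\F\to SFH(-M,-\Gamma)$ be the link surgery map.

\begin{thm}\label{thmHF}
There is a number $g_0$, depending only on $M$ and $\Lambda$, with the following property. For every closure with $g\ge g_0$ and $b_1(Y_0)=1$ there are compatible isomorphisms
$$\iota_0\colon SFH(-M_0,-\Gamma)\to HF^+(-Y_0|\Sigma),\qquad \iota\colon SFH(-M,-\Gamma)\to HF^+(-Y|\Sigma),$$
and a finite set $\mathcal T$ of Spin$^c$-structures on $W$, such that
$$\iota(F_\Lambda(1))=\sum_{\ft\in\mathcal T}F^+_{W,\ft}(\iota_0(1)).$$
\end{thm}

\subsection{The choice of monodromy}

\begin{lemma}\label{monodromy}
One can choose $\psi$ so that $b_1(Y_0)=1$, $H_2(Y)=H_2(M)\oplus\Z[\Sigma]$, and the kernel of $H_1(M)\to H_1(Y)$ lies in $Q\cdot H_1(M)$.
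\end{lemma}

\begin{proof}
Let $M'=M\cup((S'\setminus S)\times[-1,1])$, and write $H_1(S')=H\oplus H'$ with $H=H_1(S)$. Then $H_1(M')=H_1(M)\oplus H'$, and the inclusions of $R_\pm(M')=S'$ induce maps $i_\pm=(j_\pm,\mathrm{id})$. Put $\Delta=i_+-i_-\psi_*$.

Apply the Mayer--Vietoris sequence to $Y$ cut along $\Sigma$. The map $\rho$ fixes no nonzero class in $H_1$ of the branched cover, and it permutes the $n$ summands cyclically. Hence
$$\ker(H_1(M)\to H_1(Y))=H_1(M)\cap\operatorname{Im}\Delta,\qquad H_2(Y)\simeq H_2(M)\oplus\Z[\Sigma]\oplus\ker\Delta.$$
Likewise $b_1(Y_0)=1$ if $1-\psi_*$ is injective.

Choose a split injection $E\colon H\to H'$. Extend it by a map $H'\to H$ to an off-diagonal element $E$ of the symplectic Lie algebra. Then $1+QE\in Sp(2g',\Z/Q^2)$. Its lifts to $Sp(2g',\Z)$ form a coset of a finite index subgroup, which is Zariski dense.

Injectivity of $1-\psi_*$ is a nonempty Zariski open condition, and so is injectivity of $\Delta$. Indeed, the latter says that the graph of $\psi_*$ is transverse to $\{(x,x'): i_+x=i_-x'\}$. This subspace is the kernel of $H_1(\partial M')\to H_1(M')$, so it is Lagrangian, and graphs are dense in the Lagrangian Grassmannian. Choose a lift satisfying both conditions and realize it by $\psi$.

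Suppose that $\Delta(x,y)\in H_1(M)$. Its $H'$-component is $-QEx$ modulo $Q^2$, so $x\equiv0$ modulo $Q$. As $\psi_*\equiv1$ modulo $Q$, the $H$-component of $\psi_*(x,y)$ is also divisible by $Q$. Hence so is $\Delta(x,y)$.
\end{proof}

\subsection{A fillable contact structure on $Y_0$}

\begin{lemma}\label{anchor}
If $b_1(Y_0)=1$, then $Y_0$ has a contact structure $\xi_0$ which restricts to the tight product structure on $M_0$ and satisfies $0\ne c^+(\xi_0)\in HF^+(-Y_0|\Sigma)$.
\end{lemma}

\begin{proof}
Isotope the monodromy $\varphi$ so that it preserves an area form. All families below satisfy $x_{t+1}=\varphi^*x_t$.

Choose closed $1$-forms $\beta_t$ on $\Sigma$ with $\int_\Sigma\dot\beta_t\wedge\beta_t>0$, which vanish on $S$ for $t$ near $0$. To see that this is possible, let $[\beta_t]$ follow, near $t=0$, a circle in a symplectic plane of classes supported outside $S$. The inequality says that the radial projection of $[\beta_t]$ is positively transverse to the standard contact structure on the sphere of $H^1(\Sigma;\R)$, and any two transverse germs can be joined by a transverse arc.

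Next choose area forms $\omega_t$ with $\int\omega_t=\int\dot\beta_t\wedge\beta_t$, and $1$-forms $\nu_t$ with $d\nu_t=\omega_t+\beta_t\wedge\dot\beta_t$. Since $H^1(\Sigma)\to H^1(S)$ is onto, we can arrange that $\nu_t|_S$ is a fixed Liouville form for $t$ near $0$. The form $\alpha=dt+\varepsilon\beta_t+\varepsilon^2\nu_t$ satisfies
$$\alpha\wedge d\alpha=\varepsilon^2\,dt\wedge\omega_t+O(\varepsilon^3).$$
For small $\varepsilon$ it defines a contact structure $\xi_0$ which is close to the fibration and is standard on a thickening of $S$.

The invariant area form gives a closed $2$-form which is positive on $\xi_0$. By \cite[Theorem 3.2]{El} it extends to a symplectic filling. By Theorem \ref{HFfacts}(d), the contact class is nonzero with coefficients in $\F[H^1(Y_0)]=\F[T^{\pm1}]$. Here $T$ has degree $\pm(2g-2)\neq0$, so the twisted complex is the $\Z$-graded cover of the untwisted one. The contact class is homogeneous, so it remains nonzero when we set $T=1$.
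\end{proof}

\subsection{Proof of Theorem \ref{main} assuming Theorems \ref{thmECH} and \ref{thmHF}}

Theorem~\ref{thmECH}, applied to any closure, shows that $ECH(M,\Gamma,\xi)$ is finite-dimensional, since the Spin$^c$-structures involved are nontorsion. Let $\mathcal S\subset H_1(M)$ be the finite set of classes $A$ for which one of the two sides of Conjecture \ref{conj} is nonzero. Choose an even $Q\ge g_0$ such that:
\begin{enumerate}
\item distinct elements of $\mathcal S$ are distinct modulo $Q\cdot H_1(M)$;
\item if $A\in\mathcal S$ and $d(A)\ne0$, then $d(A)$ divides $Q$;
\item if $A\in\mathcal S$ and $d(A)=0$, then on each side the gradings occupy an interval of length less than $Q/2$.
\end{enumerate}
Then $g\ge Q\geq g_0$ by \eqref{chi}. Choose $\psi$ by Lemma \ref{monodromy} and $\xi_0$ by Lemma \ref{anchor}.

Replacing the tight product in $(Y_0,\xi_0)$ by $(M,\xi)$ gives a contact structure $\xi'$ on $Y$. Legendrian surgery on $\Lambda$ turns it back into $\xi_0$, and its trace is again $W$. Consider the composition
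$$\Psi\colon ECH(M,\Gamma,\xi)\longrightarrow HM(Y|\Sigma)\longrightarrow HF^+(-Y|\Sigma)\xrightarrow{\ \iota^{-1}\ }SFH(-M,-\Gamma).$$
The first map is given by Theorem \ref{thmECH}, and the second by Theorem \ref{closed} \emph{for $\xi'$}.

\smallskip\noindent\emph{Contact classes.}
Since $c^+(\xi_0)\neq0$, it equals $\iota_0(1)$. By Theorem \ref{closed}, the empty orbit set of $\xi_0$ represents $1\in HM(Y_0|\Sigma)$. By Theorem \ref{HT}, the empty orbit set of $\xi'$ then represents $\Phi_W(1)$. So the first two maps take $c(\xi)$ to $c^+(\xi')$.

On the other hand, Theorem \ref{HFfacts}(a),(b) and Theorem \ref{thmHF} give
$$\iota(EH(\xi))=\sum_{\ft\in\mathcal T}F^+_{W,\ft}(c^+(\xi_0))\in\{0,\,c^+(\xi')\}.$$
If this element is $0$, then $EH(\xi)=0$, and so $c^+(\xi')=0$ by Theorem \ref{HFfacts}(c). In either case $\iota(EH(\xi))=c^+(\xi')$. Thus $\Psi(c(\xi))=EH(\xi)$.

\smallskip\noindent\emph{Splittings and gradings.}
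By (1) and Lemma \ref{monodromy}, distinct elements of $\mathcal S$ give distinct Spin$^c$-structures on $Y$. Hence $\Psi$ takes the summand $A$ to the summand $\s_\xi+\PD(A)$. As $H_2(Y)=H_2(M)\oplus\Z[\Sigma]$, it preserves relative gradings modulo $\gcd(d(A),2g-2)$. If $d(A)\ne0$, this number is $d(A)$ by (2) and \eqref{chi}. If $d(A)=0$, it is $2g-2\ge Q$, and (3) shows that the relative $\Z$-gradings are preserved. \qed

\section{ECH of the closure}\label{sec:ECH}

In this section we prove Theorem \ref{thmECH}. The \emph{degree} of an orbit set is its intersection number with $\Sigma$.

\subsection{Construction of a Reeb vector field}

By (S1) we may replace $M$ by the manifold $M'$ with $R_\pm=S'$ from the proof of Lemma \ref{monodromy}. Fix a nondegenerate adapted form on $M'$ and a generic tailored almost complex structure. Let $\beta_\pm$ be the Liouville forms on $R_\pm$; they agree near $\partial S'$.

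\subsubsection{Outside the tube}
Let $\Sigma^\circ$ be $\Sigma$ minus two small invariant disks around the orbit of cardinality $2$. On a boundary circle choose a coordinate $\theta\in\R/\Z$ in which $\rho^2$ is the rotation by some $\epsilon_0\in(0,1)$. The denominator of $\epsilon_0$ is $bc$. Choose a $\rho$-invariant $1$-form $\beta$ on $\Sigma^\circ$ with $d\beta>0$, which equals $\beta_-$ on $S'$, and equals $G\,d\theta$ near the boundary for a collar coordinate $G$. This is possible if the boundary value $G_0$ of $G$ is large.

Start with $dt+\beta$ on $\Sigma^\circ\times[0,K]$ and change it over $S'$. Going upward, we place a neck $(S'\times[0,1],dt+\beta_-)$, then $M'$, and then a neck $(S'\times[0,1],dt+\beta_+)$. On the remaining length we use $dt+\beta_t$, where $\beta_t$ interpolates from $\beta_+$ to $\psi^*\beta_-$. For large $K$ this is a contact form $\lambda$, and it descends to the quotient by $\rho\psi$.

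Outside $M'$ the Reeb field is vertical. The region $N'$ swept out by $S'$, including $M'$, is invariant. Outside $N'$ the flow is a Seifert fibration, with regular fibers of degree $n$ and two singular fibers of degrees $b$ and $c$.

\subsubsection{The tube}
The rest of $Y$ is a solid torus which meets $\Sigma$ in two meridian disks. On the tori parallel to its boundary we use coordinates $(\theta,\phi)$, and we write $(p,q)$ for the direction $p\partial_\theta+q\partial_\phi$. The class $(p,q)$ has degree $2q$. We choose $\phi$ so that near the boundary
$$\lambda=F\,d\phi+G\,d\theta,\qquad F=2K-\epsilon_0G.$$

Extend $\lambda$ by continuing the segment $(F,G)$ to a curve of positive curvature, which runs counterclockwise around the origin and ends on the negative $F$-axis. Take $G\le G_0+1<K/2$ along this curve. The Reeb direction is $(-F',G')$. Moving inward, it turns from $(\epsilon_0,1)$ through $(1,0)$ to a direction of negative degree. All tori with rational direction are positive Morse--Bott tori. The action of the primitive class $(p,q)$ is the maximum of $pG+qF$ on the curve.

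Fix an irrational $\epsilon\in(\epsilon_0,1)$. Let $V$ be the solid torus bounded by the torus of direction $(\epsilon,1)$, and let $N=Y\setminus\inte V$. The torus $T_0$ of direction $(1,0)$ cuts $V$ into an inner solid torus $V_-$ and a shell $V_+$. For $p\geq1$ let $T_p\subset V_+$ be the torus of direction $(p,1)$. By construction:
\begin{itemize}
\item[(O)] An orbit in $N$ either lies in $M'$ or has degree at least $3$. Every orbit in $Y$ of degree $d>0$ has action greater than $0.9Kd$. The action of $T_p$ increases with $p$, and that of $T_1$ is less than $2.5K$.
\end{itemize}

Let $\xi_Y=\ker\lambda$. Outside $M'$, the Reeb class and the vertical class differ by a multiple of the core of $V$. Each meridian disk contributes $-1$ rather than $+1$ to the Euler class, so $\langle e(\xi_Y),[\Sigma]\rangle=\chi(\Sigma)-4$. As the core has degree $2$, we obtain
\begin{equation}\label{spinc}
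\s_{\xi_Y}+\PD(\text{core})=\overline{\s_\xi}.
\end{equation}
In particular $HM(Y|\Sigma)$ is the degree $2$ part of $ECH(Y,\xi_Y)$.

\subsubsection{Perturbations}
We make the orbits in $N$ nondegenerate by multiplying $\lambda$ by a function which is at most $1$, is close to $1$, and equals $1$ on $M'\cup V$. Property (O) persists.

The solid torus $V_-$ is of the kind studied in \cite[Section 8]{CGH0}: its Reeb direction turns monotonically from the core to the meridian. As there, we make its interior nondegenerate while preserving a sequence of invariant tori of irrational direction converging to $T_0$. By \cite[Theorem 8.1.2(1)]{CGH0},
\begin{equation}\label{solid}
ECH(\inte V_-)\simeq\F,\quad\text{generated by the empty set}.
\end{equation}

These two perturbations are fixed from now on. Finally let $\lambda_i$ be a sequence of smaller and smaller Morse--Bott perturbations near the rational tori in $V_+$, which are nondegenerate up to larger and larger action. Each torus leaves an elliptic and a hyperbolic orbit, and the hyperbolic one has smaller action. Call them $e,h$ for $T_0$, and $e_p,h_p$ for $T_p$. In the framing given by the tori, their iterates of bounded action have Conley--Zehnder indices $1$ and $0$ respectively.

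Choose generic almost complex structures $J_i$ which extend the tailored one on $M'$. We take them independent of $i$ on $N$, eventually constant on compact subsets of $\inte V_-$, and close to a $T^2$-invariant one on $V_+$.

\subsubsection{The complex $\CC$}
Let $L$ be a number which is not the action of an orbit set of the Morse--Bott form. For large $i$, the finitely many degree $2$ generators of action less than $L$ do not depend on $i$. After passing to a diagonal subsequence, neither does the differential. The union of these complexes is a complex $\CC$, graded by homotopy classes of plane fields.

Choose such levels $L_1<L_2<\dots$ tending to infinity, with $L_1$ just above the action of $T_1$. By (O), the generators below $L_1$ are $h_1$ and $e_1$, which have different gradings. For fixed $r$ and large $i$, cobordism maps identify the graded diagrams $ECH^{L_1}(\lambda_i)\to\dots\to ECH^{L_r}(\lambda_i)$ with one another, and the direct limit over $r$ is $ECH(Y)$ \cite[Section 3]{CGH0}, \cite{CG}. Thus $h_1$ represents a class $\kappa\in HM(Y|\Sigma)$ which is independent of $i$, and Lemma \ref{limit} gives a graded isomorphism
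\begin{equation}\label{HC}
H(\CC)\simeq HM(Y|\Sigma),\qquad [h_1]\mapsto\kappa.
\end{equation}

\subsection{Slopes}

For an orbit set, let $j\geq0$ be minus the total $\phi$-winding of its orbits in $\inte V_-$. Let $m$ be the total multiplicity of $e$ and $h$. By (O), a degree $2$ orbit set with $j=0$ has the form
$$\gamma\, e^kh^l x_p,\qquad \gamma\subset M',\quad x_p\in\{e_p,h_p\}.$$
We define its \emph{winding} to be $w=k+l+p$. For a holomorphic curve, $\Delta$ denotes the value at the positive end minus the value at the negative end.

Let $T\subset V$ be an invariant torus with linear flow in the direction $r$, which contains no end of the curve. The projection of the curve to $Y$ meets $T$ in a class $\sigma(T)\in\Z^2$. We orient it so that, as $T$ moves outward, $\sigma$ jumps by the classes of the positive ends minus those of the negative ends. Positivity of intersections with the flow gives
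\begin{equation}\label{positivity}
\det(\sigma(T),r)\ge0,\quad\text{with equality if and only if the curve misses }T;
\end{equation}
see \cite[Section 5.2]{CGH0}. This also holds in a cobordism which is a product over $V$.

Given $L$, choose invariant tori $T^\pm$ on the two sides of $T_0$, with irrational directions $(R_\pm,\pm1)$. Take them so close to $T_0$ that $R_\pm$ exceeds twice the quotient of $L$ by the action of $T_0$, and that $e,h$ are the only orbits of action less than $L$ between them. For large $i$ they are invariant for $\lambda_i$. Write $\sigma(T^-)=(-a,-\Delta j)$.

\begin{lemma}\label{slopes}
Consider a curve between degree $2$ orbit sets of action less than $L$, in $\R\times Y$ or in a cobordism which is a product over $V$.
\begin{enumerate}
\item[(a)] We have $\Delta j\ge0$. If $\Delta j=0$, then $\Delta m\ge a\ge0$. If $\Delta j=\Delta m=0$, the curve misses $T^\pm$.
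\item[(b)] If $j=0$ at both ends, then $\Delta w=a+a'$ with $a'\ge0$, and $a'=0$ if and only if the curve misses $\partial V$. In $\R\times Y$, the integer $a'$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma(T^+)=(\Delta m-a,-\Delta j)$, so \eqref{positivity} gives
$$a+R_-\Delta j\ge0,\qquad \Delta m-a+R_+\Delta j\ge0.$$
Since $|\Delta m|<R_\pm$, adding these shows that $\Delta j\geq0$. The rest of (a) follows.

In (b) we have $\sigma(\partial V)=(a',0)$ with $a'=\Delta w-a$, and \eqref{positivity} applies. The curve has no ends in the Seifert manifold $N\setminus N'$. Its intersection number with a regular fiber, computed on $\partial V$, is $\pm bc\,a'$. A regular fiber is homologous in $N\setminus N'$ to $2c$ times the singular fiber of degree $b$. So $2c$ divides $bc\,a'$, and $a'$ is even because $b$ is odd.
\end{proof}

The parity of $a'$ is the reason for letting the tube wind twice.

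\subsection{Computation of the homology of $\CC$}

We use the following standard fact. If a current is a union of parts with disjoint projections to $Y$, its ECH index is the sum of their indices. So when the index is one, all parts but one consist of trivial cylinders.

\begin{lemma}\label{inner}
The subcomplex $\CC'\subset\CC$ spanned by the generators with $j=0$ is quasi-isomorphic to $\CC$.
\end{lemma}

\begin{proof}
Filter $\CC/\CC'$ by $j$, and then filter each graded piece by $m$. By Lemma \ref{slopes}(a) these are filtrations, and the curves which preserve both $j$ and $m$ miss $T^-$. So each graded piece is a tensor product of complexes, one factor being the part of $ECC(\inte V_-)$ in a nonzero homology class. This factor is acyclic by \eqref{solid}. Both filtrations are exhaustive and bounded below.
\end{proof}

Let $\DD$ be the complex generated by the orbit sets in $M'$ whose differential counts curves in $\R\times N$. Let $B$ be the complex generated by the orbit sets $e^kh^lx_p$, with $k\geq0$, $l\in\{0,1\}$ and $p\geq1$, whose differential counts curves in $\R\times V$. By Lemma \ref{slopes}(b), $\CC'=\DD\ot B$ as a vector space, and
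\begin{equation}\label{split}
\partial=\partial_\DD\ot1+1\ot\partial_B+\partial_2,
\end{equation}
where $\partial_2$ lowers $w$ by at least $2$.

\begin{lemma}\label{local}
With the convention $e^{-1}=0$, the differential of $B$ is
\begin{align*}
\partial_B(e^ke_p)&=0, & \partial_B(e^khe_p)&=e^k(e_p+e_{p+1}),\\
\partial_B(e^kh_p)&=e^{k-1}e_{p+1}, & \partial_B(e^khh_p)&=e^k(h_p+h_{p+1})+e^{k-1}he_{p+1}.
\end{align*}
\end{lemma}

\begin{proof}
In the torus framing, a curve has $c_\tau=a$ and $Q_\tau=\Delta m-a$. So the ECH index of $e^kh^lx_p$ is $2k+l$, plus $1$ if $x_p=e_p$, up to an overall constant.

Let $C$ be the nontrivial component of an index one current. It is embedded, it has Fredholm index one, and its positive ends at $e$ are simple by the partition conditions. Suppose that it has $n_e$ positive elliptic ends and $n_h$ hyperbolic ends of either sign. The Fredholm index formula reads
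$$2\operatorname{genus}(C)+2a+2n_e+n_h=3.$$
The inequalities $\Delta m\geq a\geq0$ apply to $C$ itself.

If $a=1$, then $n_e=0$, $n_h=1$ and $\Delta m\ge1$. So $C$ is a plane asymptotic to $h$.

If $a=0$ and $\Delta m=0$, then $C$ misses $T^\pm$, and \eqref{positivity} confines it to a neighborhood of a single $T_p$, $p\geq 0$. The index formula and the action leave only a cylinder from the elliptic orbit to the hyperbolic one.

If $a=0$ and $\Delta m>0$, then $C$ has a positive end on $T_0$, a positive end $x_p$, and a negative end $x_{p+\Delta m}$. The index formula allows no further positive end, so $\Delta m=1$. Hence $C$ is a pair of pants of one of the types
$$eh_p\to e_{p+1},\qquad he_p\to e_{p+1},\qquad hh_p\to h_{p+1}.$$

The cylinders come in pairs. The number of planes is odd \cite{We}, \cite[Section 8.4]{CGH0}. The number of pairs of pants of each type is odd: this is the simplest case of the rule of rounding a corner and locally losing one $h$, proved in \cite[Section 11.3]{HS} for $T^3$ and in \cite{Choi} for toric forms. The same curves appear in \cite[Section 4.2]{CGH}. By the formula for the ECH index, adding trivial cylinders to any of these curves gives a current of index one. The lemma follows.
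\end{proof}

\begin{lemma}\label{lowest}
The map $\gamma\mapsto\gamma h_1$ is a quasi-isomorphism $\DD\to\CC'$.
\end{lemma}

\begin{proof}
It is a chain map by \eqref{split}, because $h_1$ is a cycle of minimal winding. For $k\ge0$ and $p\geq1$ consider the elements
$$e^khh_p,\qquad e^khe_p,\qquad z_k=e^{k+1}h_1+e^khe_1.$$
Their boundaries have the following terms of highest winding:
$$e^kh_{p+1}+e^{k-1}he_{p+1},\qquad e^ke_{p+1},\qquad \partial_Bz_k=e^ke_1.$$
Together with $h_1$, these six families form a basis of $B$ which is homogeneous for $w$. The first two boundaries have the same winding as their primitives, and the third has winding one less. So $B/\langle h_1\rangle$ has a contracting homotopy $\mathcal H$ which raises $w$ by at most $1$.

On $\CC'/\DD h_1=\DD\ot(B/\langle h_1\rangle)$, Equation \eqref{split} gives
$$\partial\mathcal H+\mathcal H\partial=1+(\partial_2\mathcal H+\mathcal H\partial_2).$$
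The term in parentheses strictly lowers $w$. The right-hand side is therefore an automorphism which is null-homotopic, and the quotient is acyclic.
\end{proof}

\subsection{Comparison with sutured ECH}

Give an orbit set $\gamma\subset M'$ the grading of $\gamma h_1$ in $Y$. The next lemma is a graded form of \cite[Theorem 1.9]{CGHH}. It is proved by the neck stretching argument of that paper and of \cite{KS}.

\begin{lemma}\label{stretch}
For every $L$ there is an isomorphism $ECC^L(M')\to\DD^L$ of graded, action-filtered complexes which takes $\emptyset$ to $\emptyset$.
\end{lemma}

\begin{proof}
\emph{Step 1: stretching.}
Let $\chi(t)\ge0$ be a sum of bump functions supported inside the two necks. Let $f$ be a function on $\Sigma$ which equals $1$ near $S'$ and decreases to $0$ across a Liouville collar of $\partial S'$. The forms
$$\lambda+T\chi f\,dt,\qquad T\geq0,$$
are contact forms whose Reeb fields are vertical outside $M'\cup V$. Over $S'$ the necks have length tending to infinity with $T$. For large $T$, every orbit in $N'$ which is not contained in $M'$ has action greater than $L+\A(h_1)$.

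Perturb this form on $V$ as for $\lambda_i$. On $N$, multiply it by a function which is at least $1$ and equals $1$ near $N'$, so that it becomes nondegenerate up to that action. Call the result $\lambda^\sharp$. Use $J_i$ on $V$, and the tailored almost complex structure on $M'$ and the necks. By Lemma \ref{slopes}, the orbit sets $\gamma h_1$ with $\A(\gamma)<L$ span a subcomplex $\DD^\sharp$, whose differential counts curves in $\R\times N$.

\smallskip\noindent\emph{Step 2: $\DD^\sharp=ECC^L(M')$ for large $T$.}
A curve counted in $\DD^\sharp$ misses $\partial V$. It therefore has zero intersection number with the regular fibers, in particular with the closed orbits foliating $\partial N'$. By positivity it stays in $N'$.

Suppose that, for a sequence $T\to\infty$, such curves cross an entire neck. Their $d\lambda^\sharp$-area is at most $L$, so there are subnecks of length tending to infinity on which this area tends to zero. Their integrals of $ds\wedge\lambda^\sharp$ over $s_0\le s\le s_0+1$ are also at most $L$. After translating in $s$ and $t$, Gromov compactness for currents gives a nonempty limit of zero $d\lambda^\sharp$-area. It contains a plane $\R_s\times\R_t\times\{x\}$, which contradicts the second bound.

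So the curves lie in the union of $M'$ and the necks, which is part of the completion of $M'$. Conversely, by \cite[Lemma 5.5 and Proposition 5.20]{CGHH}, for large $T$ this union contains all the curves counted in $ECC^L(M')$.

\smallskip\noindent\emph{Step 3: a triangular chain map.}
The $T$-derivative of the stretched forms is nonnegative on their Reeb fields. After a Gray isotopy supported near the necks we thus have $\lambda^\sharp=\varphi\lambda_i$, with $\varphi\geq1$ everywhere and $\varphi=1$ on $M'\cup V$.

Choose functions $\varphi_s$ which are nondecreasing in $s$ and pass from $1$ to $\varphi$, and put $\lambda_s=\varphi_s\lambda_i$. Then $e^s\lambda_s$ defines an exact cobordism from a multiple of $\lambda^\sharp$ to $\lambda_i$, which is a product over $M'\cup V$. Take $J$ preserving $\xi_Y$ and sending $\partial_s$ to a positive multiple of the Reeb field of $\lambda_s$. The exact form
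$$(\partial_s\log\varphi_s)\,ds\wedge\lambda_s+d_Y\lambda_s$$
is nonnegative on complex lines. By Stokes' theorem, broken curves do not increase the action. If a broken curve starting at $\gamma h_1$ preserves the action, it is a union of covers of product cylinders.

By Lemma \ref{slopes}, any broken curve starting at $\gamma h_1$ ends at some $\gamma'x_1$ and misses $\partial V$. Its part over $V$ does not increase the action, so $x_1=h_1$. For large $i$, Theorem \ref{HT} therefore gives a chain map $\DD^\sharp\to\DD^L$ of the form
$$\gamma\mapsto\gamma+\text{terms of smaller action}.$$
Each generator has the same grading on both sides. The grading-preserving component of this map is again a chain map of the same form, and is the required isomorphism.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmECH}}

Lemmas \ref{stretch}, \ref{limit}, \ref{lowest} and \ref{inner}, together with \eqref{HC}, give isomorphisms
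$$ECH(M,\Gamma,\xi)\simeq H(\DD)\simeq H(\CC)\simeq HM(Y|\Sigma)$$
taking $c(\xi)$ to $\kappa$. An orbit set $\gamma$ receives the Spin$^c$-structure and grading of $\gamma h_1$. Since $h_1$ is homologous to the core of $V$, Equation \eqref{spinc} shows that the composition is compatible.

It remains to identify $\kappa$. Fix a large $i$. Choose $\delta>0$ so small that $h_1$ is the only degree $2$ generator of action at most $e^\delta\A(h_1)$. Attach thin Weinstein handles to $[0,\delta]\times Y$ along $\Lambda$. This makes $W$ an exact cobordism which is a product away from $\Lambda$. Up to the factor $e^\delta$, the form on its convex end is given by the construction of this section, applied to an adapted form on $M_0$. (The generic perturbation on $N$ can be chosen to serve for both ends.) By what we have proved and by (S2), $HM(Y_0|\Sigma)\simeq\F$ is generated by the class of $h_1$.

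For reasons of action, a broken curve in $W$ starting at $h_1$ can only end at $h_1$. By Lemma \ref{slopes} it misses $\partial V$. Every component has a positive end, so the curve lies in the product region over $V$, and it is the product cylinder. Theorem~\ref{HT} gives $\Phi_W(1)=\kappa$. \qed

\section{Heegaard Floer homology of the closure}\label{sec:HF}

In this section we prove Theorem \ref{thmHF}. We suppress the orientation reversal, writing $M$, $M_0$, $Y$, $Y_0$ for their negatives. Holomorphic curves are taken in the cylindrical formulation \cite{Li}, and $\mu$ denotes the Maslov index.

\subsection{The Heegaard triple}

Fix an admissible sutured triple $(X,\bs\alpha,\bs\beta,\bs\gamma)$ subordinate to a bouquet for the surgery link \cite{Ju3}. Thus $(\bs\alpha,\bs\beta)$ presents $M_0$, $(\bs\alpha,\bs\gamma)$ presents $M$, and each $\gamma$-curve is either dual to the corresponding $\beta$-curve or a small translate of it. The map $F_\Lambda$ counts triangles with a corner at the top generator $\Theta$.

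Fix a homogeneous cycle $\zeta$ generating $SFH(M_0)$. Finitely many nonnegative index zero triangles start at a term of $\zeta$. Splicing them with domains which join the terms of $\zeta$ to one another gives a finite set $\mathcal P$ of index zero triangles. Let $C_0$ bound the absolute values of their multiplicities.

By admissibility there is a constant $C_1$ such that, in either sutured diagram, a domain with all multiplicities at least $-r$, where $r\geq0$, has $\mu\le C_1(1+r)$. Choose $g_0\ge2$ with
\begin{equation}\label{g0}
2g_0-2>C_1(2+C_0)+1.
\end{equation}

Now let $g\geq g_0$. After an isotopy, the monodromy is the identity on a disk $D\subset\Sigma\setminus S$. Choose disjoint disks $D_1,D_2\subset D$ and put
$$X_l=-(\Sigma\setminus(D_1\cup D_2)),\qquad X_r=X\cup(\Sigma\setminus(S\cup D_1\cup D_2)).$$
Then $X_l\cup X_r$ is a Heegaard surface for both $Y_0$ and $Y$: it consists of a fiber and a copy of $X\cup(\Sigma\setminus S)$, tubed together along $D_1$ on one side and along $D_2$ on the other.

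View $\Sigma$ as a $4g$-gon with opposite sides identified, with $D_1$ around the vertex and $D_2$ around the center. The sides give arcs $a_1,\dots,a_{2g}\subset X_l$ ending on $\partial D_1$. The segments from the center to the midpoints of the sides give dual arcs $b_1,\dots,b_{2g}$ ending on $\partial D_2$. Let $a_i^r\subset X_r\setminus\bs\alpha$ and $b_i^r\subset X_r\setminus(\bs\beta\cup\bs\gamma)$ be the arcs which correspond to them through the two handlebodies. We add the \emph{new} curves
$$\partial D_2,\ a_i\cup a_i^r\ \text{ to }\bs\alpha,\qquad \partial D_1,\ b_i\cup b_i^r\ \text{ to }\bs\beta,$$
and we add small translates of the new $\beta$-curves to $\bs\gamma$. This gives a triple for $W$. Until Section \ref{triangles} we consider only the diagram for $Y$ or the one for $Y_0$; they are treated identically.

The arcs cut $X_l$ into $4g$ embedded hexagons $H_j$, $j\in\Z/4g$, numbered in order around $D_2$. Place the basepoint $z$ in $H_0$. The periodic domain $X_r$ represents the fiber. For a generator with $r$ coordinates in $\inte X_l$, the first Chern class formula \cite{OS2} gives $\langle c_1,[X_r]\rangle=2g-2r$. The summand of interest thus corresponds to $r=2g-1$, and there
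$$\mu(X_r)=2-2g,\qquad \mu(X_l)=2g.$$

The generators with $r=2g-1$ are the products $x\ot q$. Here $x$ is a generator of the sutured diagram. For some index $i$, the tuple $q$ consists of an endpoint of $a_i$, an endpoint of $b_i$, and the points $a_j\cap b_j$ for $j\ne i$. These $8g$ tuples fall into pairs $(u_j,v_j)$, where $H_j$ is an empty hexagon from $u_j$ to $v_j$. Put $u=u_0$ and $v=v_0$.

\subsection{An index estimate}

Let $E$ be a domain from $x\ot q$ to $y\ot q'$, with multiplicities of any sign. Let $k(E)\in\Z^{4g}$ record the coefficients of the arcs $a_i^r,b_i^r$ in $\partial E$, and let $|k|$ be its sup norm. Let $m(E)$ be the multiplicity at a fixed point $o\in X_r\setminus X$. Put
$$\ell(E)=n_z(E)+[q=v]-[q'=v],$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise.

\begin{lemma}\label{domains}
If $k(E)=0$, then
$$E=mX_r+E_X+\ell X_l+\eta H_j,$$
where $E_X$ is a domain from $x$ to $y$ in the sutured diagram, and $\eta=0$, $1$ or $-1$ according as $q=q'$, $(q,q')=(u_j,v_j)$ or $(q,q')=(v_j,u_j)$. Consequently
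$$\mu(E)=\mu(E_X)+\eta+2g\ell-(2g-2)m.$$
\end{lemma}

\begin{proof}
Inside $X_r$ the boundary of $E$ lies on the old curves, so $E=mX_r+E_X$ there. Going around $\partial D_2$ we pass from $H_j$ to $H_{j+1}$, and going around $\partial D_1$ we pass from $H_j$ to $H_{j+2g-1}$. On either circle the multiplicity can jump only at the coordinates of $q$ and $q'$, and then by one. So the multiplicity on $X_l$ takes at most two values, which are consecutive, and each level set is an interval for both cyclic orders.

A set of $r$ consecutive indices, $2\le r\le 2g$, contains fewer than $r-1$ pairs which differ by $\pm(2g-1)$. Hence, if there are two level sets, one of them is a single hexagon. Thus $E$ is a multiple of $X_l$ plus $\eta H_j$ on $X_l$. The corners determine $q$ and $q'$ when $\eta\neq0$, and the multiplicity at $z$ identifies the coefficient of $X_l$ with $\ell$.
\end{proof}

We now wind the arcs. For each of the $4g$ arcs choose two points in the region containing $o$. For $a_i^r$, take loops based at these points in $X_r\setminus\bs\alpha$ which have intersection numbers $N$ and $-N$ with $a_i^r$, and $0$ with the other $a$-arcs. Drag the $a$-arcs by the point-pushing isotopies along these loops. Treat the $b$-arcs, together with their translates, in the same way in $X_r\setminus(\bs\beta\cup\bs\gamma)$.

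Also mark a point in each interior region of the two sutured diagrams. We keep the marked points away from the new curves, from the strips between translates, and from the isotopies.

Winding does not change the generators $x\ot q$. It induces a bijection on domains which preserves $\mu$, $k$, $m$, $\ell$ and the multiplicities at the marked points. The multiplicities at the pushed points become $m\pm Nk_i$. So if they are nonnegative, then
\begin{equation}\label{winding}
|k(E)|\le m(E)/N.
\end{equation}

\begin{lemma}\label{estimate}
For large $N$ the following holds. Suppose that $E$ is nonnegative at the pushed points and at least $-C_0$ at the marked points. If $m(E)\ge1$ and $\ell(E)\le0$, then $\mu(E)<0$.
\end{lemma}

\begin{proof}
If $k=0$, then $E_X\ge-m-C_0$, and Lemma \ref{domains} and \eqref{g0} give
$$\mu(E)\le C_1(1+m+C_0)+1-(2g-2)m<0.$$

Suppose that $k\ne0$, and pass to the diagram before winding. There are finitely many pairs of generators, and $k$ is linear on periodic domains. So there is a domain $E'$ with the same corners as $E$ and the same $k$, whose multiplicities and index are $O(|k|)$. The implied constants may depend on the closure, but not on $N$.

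By Lemma \ref{domains}, $E-E'=m'X_r+P+\ell'X_l$, where $P$ is a periodic domain of the sutured diagram and
$$m'=m+O(|k|),\qquad \ell'\le O(|k|),\qquad P\ge-m-O(|k|).$$
Hence $\mu(E)\le(C_1-(2g-2))m+C_2|k|$ for some $C_2$ independent of $N$. If $N\ge C_2$, this is negative by \eqref{winding} and \eqref{g0}.
\end{proof}

Fix such an $N$. A nonnegative periodic domain with $n_z=0$ and $\mu=0$ has $m=0$ by Lemma \ref{estimate}. It then has $k=0$ by \eqref{winding}, so it lies in $X$ and vanishes. The diagrams are therefore weakly admissible for the Spin$^c$-structures we consider, as required for $HF^+$ \cite{OS1}.

\subsection{The isomorphism}

Assign the \emph{level} $i+[q=v]$ to the generator $[x\ot q,i]$ of $CF^+$. A domain $E$ lowers the level by $\ell(E)$. Suppose that $E$ contributes to the differential, so that $E\geq0$ and $\mu(E)=1$.

If $m\ge1$, then $\ell\geq1$ by Lemma \ref{estimate}. If $m=0$, then $k=0$, and $\ell\geq0$ by Lemma \ref{domains}. So the level defines a filtration. Moreover, if $\ell=0$, then $E=E_X+\eta H_j$ with $\eta\in\{0,1\}$. These two parts have disjoint supports, so a holomorphic representative splits and one part is trivial. An empty embedded hexagon has an odd number of representatives. Thus the differential of the associated graded complex is the sutured differential on $x$ plus
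$$[x\ot u,i]\mapsto[x\ot v,i-1],\qquad [x\ot u_j,i]\mapsto[x\ot v_j,i]\quad(j\neq0).$$

It follows that $x\mapsto[x\ot u,0]$ embeds the sutured complex as a subcomplex. The quotient has acyclic graded pieces, so this map induces an isomorphism $\iota$, or $\iota_0$ in the case of $Y_0$. It preserves relative gradings, because a domain in $X$ has the same index in the larger diagram.

We now check that $\s(x\ot u)=\overline{\s(x)}$. Let $U$ be the union of a thickened fiber containing $X_l$ and of the tube $D\times S^1$. Its complement is the union of $M$ and a product. Our diagram comes from a gradient-like field which is that of the sutured diagram on $M$, is vertical on the product, and is given on $U$ by a model independent of $M$ and of the monodromy. The flow lines through $z$ and through the coordinates of $u$ lie in $U$. Therefore $\s(x\ot u)-\overline{\s(x)}$ is the image of a universal class in $H_1(U)$.

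To compute this class, take the closed manifold to be $\Sigma\times S^1$ and the sutured diagram to have no curves. The argument above shows that $HF^+(\Sigma\times S^1,\s(u))\neq0$. By the adjunction inequality \cite{OS2}, $c_1(\s(u))$ vanishes on tori, and its value on the fiber is $\chi(\Sigma)$. So $\s(u)$ is the vertical class. Since $H_1(U)\to H_1(\Sigma\times S^1)$ is an isomorphism, the universal class is zero. Hence $\iota$ and $\iota_0$ are compatible.

\subsection{Triangles}\label{triangles}

Write $u'$ for the tuple $u$ in the diagram for $Y$. Arrange that each new $\beta$-curve meets its translate in two points, lying close to the coordinate of $u$ and on opposite sides of it. There is then a union $\tau$ of small disjoint triangles from $u$ to $u'$, with their third corners at the top intersection points. The periodic $\beta\gamma$-domains with $n_z=0$ are spanned by the thin domains between translates, and they have index zero.

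Let $\mathcal T$ be the set of Spin$^c$-structures of the triangles $P+\tau$, $P\in\mathcal P$. Let $\mathcal E\geq0$ be an index zero triangle with $n_z=0$ which starts at $x\ot u$, for a term $x$ of $\zeta$, and represents an element of $\mathcal T$. Triangles in one Spin$^c$-structure differ by domains in the three double diagrams. Since $b_1(Y_0)=1$, the periodic $\alpha\beta$-domains are spanned by $X_l$ and $X_r$, and these are $\alpha\gamma$-periodic up to thin domains. Hence
$$\mathcal E=P+\tau+E+(\text{thin domains}),$$
where $P\in\mathcal P$ starts at $x$, and $E$ is an $\alpha\gamma$-domain starting at some $y\ot u'$, with $n_z(E)=0$ and $\mu(E)=0$.

The domain $E$ is nonnegative at the pushed points and at least $-C_0$ at the marked points, and $\ell(E)\le0$. By Lemma \ref{estimate} and \eqref{winding}, $m(E)=0$ and $k(E)=0$. In Lemma \ref{domains} we then have $\eta=\ell=0$, because the alternative $\eta=1$, $\ell=-1$ would make $\mathcal E$ negative on part of $X_l$. So $E$ is supported in $X$.

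Each new thin domain takes both signs near the bottom intersection point of its two curves, where the other terms vanish. It therefore does not occur. We conclude that $\mathcal E$ is the disjoint union of $\tau$ and a nonnegative index zero triangle in $X$. Conversely, every such union starting at $x\ot u$ represents an element of $\mathcal T$.

The same argument shows that a nonnegative sum of doubly periodic domains with $n_z=0$ and index zero vanishes. So the triangle counts in these Spin$^c$-structures are finite and compute the maps $F^+_{W,\ft}$.

The moduli space of a disjoint union is the product of the moduli spaces, and $\tau$ has a unique representative. Therefore $\sum_{\ft\in\mathcal T}F^+_{W,\ft}$ takes $[\zeta\ot u,0]$ to $[F_\Lambda(\zeta)\ot u',0]$. This proves Theorem \ref{thmHF}, and with it Theorem \ref{main}. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
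Sutured Floer homology is a topological invariant, which gives the first statement. The second follows from Theorem \ref{main} and the main theorem of \cite{BS2}, where the monopole class is taken with Novikov coefficients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:links}]
By \cite{Ju1}, the sutured Floer complex of such a link complement is the hat version of the link Floer complex. The splitting into relative Spin$^c$-structures is the Alexander multigrading, and the relative grading in each summand is the Maslov grading. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
Under these hypotheses, Juh\'asz \cite{Ju2} proved that the convex hull of the support of sutured Floer homology has dimension $b_1(M)$. By Theorem \ref{main}, every Spin$^c$-structure in the support is of the form $\s_\xi+\PD(A)$, where $A$ is the class of an orbit set. So these classes span $H_1(M;\R)$.
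\end{proof}

\begin{thebibliography}{CGHH}

\bibitem[BS1]{BS1} J.\ Baldwin and S.\ Sivek, \emph{A contact invariant in sutured monopole homology}, Forum Math.\ Sigma \textbf{4} (2016), e12.

\bibitem[BS2]{BS2} J.\ Baldwin and S.\ Sivek, \emph{On the equivalence of contact invariants in sutured Floer homology theories}, Geom.\ Topol.\ \textbf{25} (2021), 1087--1164.

\bibitem[Che]{Ch} Y.-L.\ Chen, \emph{Sutured ECH and contact 2-handles}, arXiv:2410.21232.

\bibitem[Cho]{Choi} K.\ Choi, \emph{Combinatorial embedded contact homology for toric contact manifolds}, J.\ Symplectic Geom.\ \textbf{14} (2016); arXiv:1608.07988.

\bibitem[CGH]{CGH} V.\ Colin, P.\ Ghiggini and K.\ Honda, \emph{Sutured Heegaard Floer and embedded contact homologies are isomorphic}, arXiv:2403.16492.

\bibitem[CGH0]{CGH0} V.\ Colin, P.\ Ghiggini and K.\ Honda, \emph{Embedded contact homology and open book decompositions}, Geom.\ Topol.; arXiv:1008.2734.

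\bibitem[CGH1]{CGH1} V.\ Colin, P.\ Ghiggini and K.\ Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology I, II, III}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{139} (2024).

\bibitem[CGHH]{CGHH} V.\ Colin, P.\ Ghiggini, K.\ Honda and M.\ Hutchings, \emph{Sutures and contact homology I}, Geom.\ Topol.\ \textbf{15} (2011), 1749--1842.

\bibitem[CG]{CG} D.\ Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr.\ Geom.\ Topol.\ \textbf{13} (2013), 2239--2260.

\bibitem[El]{El} Y.\ Eliashberg, \emph{A few remarks about symplectic filling}, Geom.\ Topol.\ \textbf{8} (2004), 277--293.

\bibitem[Gh]{Gh} P.\ Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math.\ Z.\ \textbf{253} (2006), 159--175.

\bibitem[HKM]{HKM} K.\ Honda, W.\ Kazez and G.\ Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent.\ Math.\ \textbf{176} (2009), 637--676.

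\bibitem[HS]{HS} M.\ Hutchings and M.\ Sullivan, \emph{Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom.\ Topol.\ \textbf{10} (2006), 169--266.

\bibitem[HT]{HT} M.\ Hutchings and C.\ Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions II}, Geom.\ Topol.\ \textbf{17} (2013), 2601--2688.

\bibitem[Ju1]{Ju1} A.\ Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr.\ Geom.\ Topol.\ \textbf{6} (2006), 1429--1457.

\bibitem[Ju2]{Ju2} A.\ Juh\'asz, \emph{The sutured Floer homology polytope and taut depth-one foliations}, Geom.\ Topol.\ \textbf{14} (2010), 1303--1354.

\bibitem[Ju3]{Ju3} A.\ Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv.\ Math.\ \textbf{299} (2016), 940--1038.

\bibitem[KM]{KM} P.\ Kronheimer and T.\ Mrowka, \emph{Knots, sutures, and excision}, J.\ Differential Geom.\ \textbf{84} (2010), 301--364.

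\bibitem[KS]{KS} \c C.\ Kutluhan and S.\ Sivek, \emph{Sutured ECH is a natural invariant}, with an appendix by C.\ Taubes, Mem.\ Amer.\ Math.\ Soc.\ \textbf{275} (2022), no.\ 1350.

\bibitem[Le]{Le} Y.\ Lekili, \emph{Heegaard Floer homology of broken fibrations over the circle}, Adv.\ Math.\ \textbf{244} (2013), 268--302.

\bibitem[Li]{Li} R.\ Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom.\ Topol.\ \textbf{10} (2006), 955--1097.

\bibitem[OS1]{OS1} P.\ Ozsv\'ath and Z.\ Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann.\ of Math.\ \textbf{159} (2004), 1027--1158.

\bibitem[OS2]{OS2} P.\ Ozsv\'ath and Z.\ Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann.\ of Math.\ \textbf{159} (2004), 1159--1245.

\bibitem[OS3]{OS3} P.\ Ozsv\'ath and Z.\ Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom.\ Topol.\ \textbf{8} (2004), 311--334.

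\bibitem[Ra]{Ra} V.\ G.\ B.\ Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol.\ \textbf{9} (2018), 207--228.

\bibitem[Ta]{Ta} C.\ Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I--V}, Geom.\ Topol.\ \textbf{14} (2010), 2497--3000.

\bibitem[We]{We} C.\ Wendl, \emph{Finite energy foliations and surgery on transverse links}, Ph.D.\ thesis, New York University, 2005.

\end{thebibliography}
\end{document}
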